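\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\hatC}{\hat{\mathbf{C}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\qedsymbol}{(q.e.d.)}
\numberwithin{equation}{section}

\newtheorem*{Problem}{Problem}
\newtheorem*{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Lemma]{Remark}

\title{A short proof of the general existence of\\
$n$-end catenoids with prescribed flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Consider a complete conformal minimal immersion
$x:\hatC\setminus\{q_1,\dots,q_n\}\to\R^3$ with Gauss map $\nu$,
where $\hatC=\C\cup\{\infty\}$.
Take a small counterclockwise loop $C_j$ around $q_j$, and let $\vec n$ be
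its unit tangent turned through $+\pi/2$ in the surface.
The integrals
\[
   \varphi_j:=\int_{C_j}\vec n\,ds\qquad(j=1,\dots,n)
\]
are the \emph{flux vectors} of $x$. Their sum is zero because $x$ is harmonic.
When every end is asymptotic to an end of a catenoid, as for the surfaces of
Jorge and Meeks \cite{JM}, one speaks of an \emph{$n$-end catenoid}.
Then $\varphi_j=4\pi a_j\nu(q_j)$ for a nonzero real number $a_j$ of either
sign, the \emph{weight} of the end.
Accordingly, \emph{flux data} $(v,a)$ consist of unit vectors
$v_1,\dots,v_n\in\R^3$ and numbers $a_1,\dots,a_n\in\R\setminus\{0\}$ with
$\sum_j a_jv_j=0$.

\begin{Problem}[\cite{Kat}, \cite{KUY1}]
Which flux data $(v,a)$ are realized by a non-branched $n$-end catenoid,
in the sense that its $j$-th end has limit normal $v_j$ and weight $a_j$
for every $j$?
\end{Problem}

The case $n\le3$ is covered by the classification of L\'opez \cite{L}.
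Kato, Umehara and Yamada showed that some flux data are not realized, but that
almost all are, first for $n=4$ in \cite{KUY1} and then for $n\ge5$ in
\cite{KUY2}. We give a short proof of their theorem, in the following form.

\begin{Theorem}
Let $n\ge3$. There is a nonzero real polynomial $H$ on $(\R^3)^{n-1}$ such
that all flux data $(v,a)$ with
\[
   H(a_1v_1,\dots,a_{n-1}v_{n-1})\ne0
\]
are realized by non-branched $n$-end catenoids.
In particular, almost all flux data are realized.
\end{Theorem}

The map $(v,a)\mapsto(a_1v_1,\dots,a_{n-1}v_{n-1})$ makes the manifold of flux
data a $2^n$-sheeted covering of an open subset of $(\R^3)^{n-1}$, with one
sheet for each choice of the signs of the weights. So the condition $H\ne0$
defines an open dense set of flux data of full measure.

We keep the Weierstrass data of \cite{KUY1}, and also the principle of
\cite{KUY2} that one regular point of an algebraic flux map forces general
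existence. In \cite{KUY2} the normals are fixed and the period conditions are
partly imposed at the outset. The flux map is then built from cofactors on a
determinantal hypersurface, and it has to be blown up. Its rank is found by
perturbing a symmetric surface, which takes second derivatives of the
determinant and the eigenvalues of several cyclic matrices.
Here we let the normals vary and allow the residues to be complex. The source
and the target of the flux map become open subsets of affine spaces, and its
Jacobian can be examined at parameters which do not define an $n$-end catenoid.
We examine it at an ordinary catenoid with $n-2$ additional ends of size zero.
Once an evident factor is removed, the Jacobian there is the product of its
diagonal entries.

Two other works are close to this argument. Traizet \cite[Section~2]{T}
considers the complex period map on the whole $3n$-dimensional space of
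Weierstrass data. He obtains its maximal rank at the Jorge--Meeks surfaces from
the results of Cos\'{\i}n and Ros \cite{CR} on Jacobi fields and moduli spaces.
The idea that attaching a small end preserves non-degeneracy is known from the
gluing theorem of Mazzeo, Pacard and Pollack \cite{MPP} for surfaces of constant
mean curvature. No result of the papers mentioned so far is assumed below. We use
the Weierstrass representation and textbook facts on the image and the dimension
of an algebraic variety.

Section~1 shows that the Theorem holds as soon as one Jacobian determinant is
not identically zero. Section~2 verifies this for all $n\ge3$ at once.

\section{Reduction}

For $(p,b,q)\in\C^n\times\C^n\times\C^n$ we put
\[
   s_1:=\sum_{k=1}^n\frac{b_k}{z-q_k},\qquad
   s_2:=\sum_{k=1}^n\frac{b_kp_k}{z-q_k},\qquad
   R:=\prod_{k=1}^n(z-q_k).
\]
Then $Q:=Rs_1$ and $P:=Rs_2$ are polynomials in $z$ of degree at most $n-1$.
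Let $X\subset\C^{3n}$ be the set on which the $q_j$ are distinct, the $b_j$ are
nonzero, and
\begin{equation}\label{eq:prime}
   \text{$P$ and $Q$ have no common zero},\qquad \max(\deg P,\deg Q)=n-1.
\end{equation}
Condition \eqref{eq:prime} says that the resultant of $P$ and $Q$, both taken
with formal degree $n-1$, is nonzero. Thus $X$ is Zariski open.
It is not empty: if the $q_j$ are distinct, $p_j=q_j$ and $b_j=1$, then $Q=R'$
and $P=zR'-nR$ satisfy \eqref{eq:prime}, since $R$ has only simple zeros.

Whenever the $q_j$ are distinct, we set
\[
   \alpha_j:=\sum_{k\ne j}\frac{b_k}{q_j-q_k},\quad
   \beta_j:=\sum_{k\ne j}\frac{b_kp_k}{q_j-q_k},\quad
   \gamma_j:=b_j\alpha_j,\quad
   \delta_j:=b_j\beta_j,
\]
and we consider the $\C^3$-valued form
\[
   \Phi:=-\bigl(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ 2s_1s_2\bigr)\,dz .
\]
In the coordinate $\zeta=z-q_j$ we have $s_1=b_j/\zeta+\alpha_j+O(\zeta)$ and
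$s_2=b_jp_j/\zeta+\beta_j+O(\zeta)$. Hence
\begin{equation}\label{eq:laurent}
   \Phi=-\Bigl(\frac{b_j^2N_j}{\zeta^2}+\frac{2F_j}{\zeta}+O(1)\Bigr)d\zeta,
\end{equation}
where $N_j:=(1-p_j^2,\ i(1+p_j^2),\ 2p_j)$ and
\begin{equation}\label{eq:F}
   F_j:=\bigl(\gamma_j-p_j\delta_j,\ i(\gamma_j+p_j\delta_j),\
              p_j\gamma_j+\delta_j\bigr).
\end{equation}

Let $\sigma:S^2\to\hatC$ be the stereographic projection from $(0,0,1)$, so that
\[
   \sigma^{-1}(w)=\frac{\bigl(w+\bar w,\ i(\bar w-w),\ |w|^2-1\bigr)}{1+|w|^2}.
\]
Given flux data $(v,a)$ in which no $v_j$ is $(0,0,1)$, we want to solve
\begin{equation}\label{eq:system}
   p_j=\sigma(v_j),\quad
   \gamma_j=\frac{a_j\bar p_j}{1+|p_j|^2},\quad
   \delta_j=\frac{-a_j}{1+|p_j|^2}\qquad(j=1,\dots,n).
\end{equation}
Substituting these values in \eqref{eq:F} gives
\begin{equation}\label{eq:real}
   F_j=a_jv_j .
\end{equation}

\begin{Lemma}\label{lem:surface}
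If $(p,b,q)\in X$ satisfies \eqref{eq:system}, then $x:=\Re\int\Phi$ is a
non-branched $n$-end catenoid on $M:=\hatC\setminus\{q_1,\dots,q_n\}$ which
realizes $(v,a)$.
\end{Lemma}

\begin{proof}
We have $\Phi=-(Q^2-P^2,\ i(Q^2+P^2),\ 2PQ)\,dz/R^2$. By \eqref{eq:prime}, the
polynomial vector here has no zero and has degree exactly $2n-2$, which is the
order to which $dz/R^2$ vanishes at $\infty$. So $\Phi$ is holomorphic and nowhere
zero on $M$. By \eqref{eq:laurent} and \eqref{eq:real}, its residues are the real
vectors $-2a_jv_j$, so $x$ is single-valued. Since
$\Phi=(1-g^2,\ i(1+g^2),\ 2g)\,\omega$ with $g=s_2/s_1$ and $\omega=-s_1^2\,dz$,
the Weierstrass representation \cite[\S8]{O} shows that $x$ is a conformal minimal
immersion with Gauss map $\sigma^{-1}\circ g$. As $g(q_j)=p_j$, the limit normal
at $q_j$ is $v_j$.

Integrating \eqref{eq:laurent}, we find
\[
   x=\Re\frac{b_j^2N_j}{\zeta}-2a_jv_j\log|\zeta|+\text{const}+O(|\zeta|).
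\]
The vector $b_j^2N_j$ is nonzero, and $N_j\cdot N_j=N_j\cdot v_j=0$. Thus the first
term is the image of $1/\zeta$ under a similarity from $\C$ onto the plane
$v_j^\perp$. Since $a_j\ne0$, the end is complete and asymptotic to a catenoid end.
Its flux vector is $-\Im\int_{C_j}\Phi=4\pi a_jv_j$, so its weight is $a_j$.
\end{proof}

\begin{Rmk}
Lemma~\ref{lem:surface} is the sufficiency part of \cite[Theorem~2.4]{KUY1} in the
non-branched case, written with the quantities $\gamma_j$, $\delta_j$ of
\cite[Section~1]{KUY2}. The pair $(s_1,s_2)\sqrt{-dz}$ is the spinor
representation of $x$ in the sense of \cite{KS}. The choice $p=q$, which gave us
a point of $X$, goes back to \cite{Kat}.
\end{Rmk}

Now regard $(p,\gamma,\delta)$ as independent variables, define $F_j$ by
\eqref{eq:F}, and put
\[
   Y:=\{(p,\gamma,\delta)\in\C^{3n}\,;\ p_1\ne p_2,\ F_1+\dots+F_n=0\}.
\]
The vector equation is equivalent to
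\[
   \sum_j\gamma_j=0,\qquad
   \sum_j(p_j\gamma_j+\delta_j)=0,\qquad
   \sum_jp_j\delta_j=0 .
\]
The first of these determines $\gamma_1$. The other two then determine
$\delta_1+\delta_2$ and $p_1\delta_1+p_2\delta_2$, and hence $\delta_1$ and
$\delta_2$. Therefore the coordinates
\begin{equation}\label{eq:coord}
   (p_1,\dots,p_n,\ \gamma_2,\dots,\gamma_n,\ \delta_3,\dots,\delta_n)
\end{equation}
identify the variety $Y$ with the open subset $\{p_1\ne p_2\}$ of $\C^{3n-3}$.
In particular, $Y$ is irreducible of dimension $3n-3$.

Let $X_0:=X\cap\{p_1\ne p_2\}$, again a nonempty Zariski open subset of $\C^{3n}$.
The form $\Phi$ has no pole at $\infty$, so its residues $-2F_j$ add up to zero.
We thus have a regular map
\[
   G:X_0\to Y,\qquad (p,b,q)\mapsto(p,\gamma,\delta),
\]
which we call the \emph{flux map}. Finally, we define a rational function of
$(p,b,q)$ by
\[
   J:=\det\frac{\partial(\gamma_2,\dots,\gamma_n,\ \delta_3,\dots,\delta_n)}
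               {\partial(b_2,\dots,b_n,\ q_3,\dots,q_n)} .
\]

\begin{Prop}\label{prop:reduction}
Let $n\ge3$. If $J$ is not identically zero, then there is a polynomial $H$ as in
the Theorem.
\end{Prop}

\begin{proof}
Since $X_0$ is dense in $\C^{3n}$, it contains a point at which $J\ne0$.
In the coordinates \eqref{eq:coord}, the first $n$ components of $G$ are
$p_1,\dots,p_n$, so $G$ is a submersion at that point. Hence $G(X_0)$ contains a
ball, and is Zariski dense in $Y$. By Chevalley's theorem, if a regular map of
irreducible quasi-projective varieties has Zariski dense image, then the image
contains a nonempty Zariski open set \cite[Chapter~I, \S5.3]{Sh}. So there is a
proper Zariski closed subset $Z\subset Y$ with
\[
   Y\setminus Z\subset G(X_0).
\]

Each of the finitely many irreducible components of $Z$ has dimension less than
$3n-3$. On each of them, the $3n-3$ entries of $(F_1,\dots,F_{n-1})$ therefore
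satisfy a nontrivial polynomial relation. The product of these relations is a
nonzero complex polynomial $H_0$ such that
\[
   H_0(F_1,\dots,F_{n-1})=0\qquad\text{on }Z.
\]
For $\xi=(\xi_1,\dots,\xi_{n-1})\in(\R^3)^{n-1}$ put
$\xi_n:=-(\xi_1+\dots+\xi_{n-1})$, and define
\[
   H(\xi):=|H_0(\xi)|^2\ |\xi_1\times\xi_2|^2\ \prod_{j=1}^n(\xi_j\cdot e_1),
   \qquad e_1:=(1,0,0).
\]
Each factor is a nonzero real polynomial. For the first one, this is because a
nonzero complex polynomial cannot vanish at all real points, and for the second
one it is because $n\ge3$. So $H\not\equiv0$.

Let $(v,a)$ be flux data with $H(a_1v_1,\dots,a_{n-1}v_{n-1})\ne0$. Then
$v_1\ne v_2$ and no $v_j$ is $(0,0,1)$. The values \eqref{eq:system} define a
point $y=(p,\gamma,\delta)$ at which $F_j=a_jv_j$, by \eqref{eq:real}. We have
$y\in Y$ because $\sum_ja_jv_j=0$, and $y\notin Z$ because
$H_0(a_1v_1,\dots,a_{n-1}v_{n-1})\ne0$. Hence $y=G(p,b,q)$ for some
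$(p,b,q)\in X_0$, and Lemma~\ref{lem:surface} provides the surface.
\end{proof}

\section{A regular point of the flux map}

We look near the points $(p,b,q)$ at which the $q_j$ are distinct and
\begin{equation}\label{eq:base}
   p_1=q_1=b_1=-1,\qquad p_2=q_2=b_2=1,\qquad b_3=\dots=b_n=0 .
\end{equation}
At such a point $s_1=2/(z^2-1)$ and $s_2=2z/(z^2-1)$. These are the data of a
catenoid, on which $q_3,\dots,q_n$ are merely marked points.

\begin{Lemma}\label{lem:jacobian}
For every $n\ge3$, the function $J$ is not identically zero.
\end{Lemma}

\begin{proof}
At every point \eqref{eq:base} we have
\begin{equation}\label{eq:values}
   \alpha_2=\gamma_2=-\frac12,\qquad
   \alpha_j=\frac{2}{q_j^2-1},\quad
   \beta_j=\frac{2q_j}{q_j^2-1}\qquad(j\ge3).
\end{equation}
Fix one such point $c$. For $j\ge3$ the function $\rho_j:=\beta_j/\alpha_j$ is
holomorphic on a neighborhood of $c$ in $\C^{3n}$, and $\delta_j=\gamma_j\rho_j$
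there. Since $d\delta_j=\gamma_j\,d\rho_j+\rho_j\,d\gamma_j$, row operations give
\begin{equation}\label{eq:factor}
   J=\gamma_3\cdots\gamma_n\det K,\qquad
   K:=\frac{\partial(\gamma_2;\ \gamma_3,\dots,\gamma_n;\ \rho_3,\dots,\rho_n)}
           {\partial(b_2;\ b_3,\dots,b_n;\ q_3,\dots,q_n)} .
\end{equation}

We evaluate $K$ at $c$. Since $\alpha_2$ does not involve $b_2$, we have
$\partial\gamma_2/\partial b_2=\alpha_2$. For $j\ge3$ we have
$d\gamma_j=\alpha_j\,db_j$ at $c$, because $b_j=0$. When only $q_3,\dots,q_n$ move,
\eqref{eq:values} remains valid, so $\gamma_2$ stays constant and $\rho_j=q_j$.
With the blocks indicated in \eqref{eq:factor}, this means that
\[
   K(c)=\begin{pmatrix}
          \alpha_2 & \ast & 0\\
          0 & \operatorname{diag}(\alpha_3,\dots,\alpha_n) & 0\\
          \ast & \ast & I_{n-2}
        \end{pmatrix},
   \qquad
   \det K(c)=\alpha_2\alpha_3\cdots\alpha_n\ne0 .
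\]
By \eqref{eq:factor} and $\gamma_j=b_j\alpha_j$, it follows that $J\ne0$ at all
points near $c$ with $b_3\cdots b_n\ne0$.
\end{proof}

Proposition~\ref{prop:reduction} and Lemma~\ref{lem:jacobian} together prove the
Theorem.

\begin{Rmk}
In \cite[Section~1]{KUY2}, general existence is phrased by choosing generic normals
first and generic weights afterwards. For $n\ge4$ this version also follows.
Where $D(v):=\det(v_1,v_2,v_3)$ is nonzero, Cramer's rule solves $\sum_ja_jv_j=0$
for $a_1,a_2,a_3$. Then
\[
   D(v)^{\deg H}\,H(a_1v_1,\dots,a_{n-1}v_{n-1})
\]
becomes a polynomial in $a_4,\dots,a_n$ whose coefficients are polynomials in $v$.
Since $H(\xi)\det(\xi_1,\xi_2,\xi_3)\not\equiv0$, one of these coefficients, say
$h(v)$, is such that $hD$ is not identically zero on $(S^2)^n$. By real
analyticity, $U:=\{hD\ne0\}$ is open, dense and of full measure in $(S^2)^n$.
For each $v\in U$, the data $(v,a)$ are realized for all $a$ outside a proper
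algebraic subset of the vector space $\{a\in\R^n\,;\ \sum_ja_jv_j=0\}$.
\end{Rmk}

\end{document}
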